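\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of solvability conditions]
{A short proof of the solvability conditions\\
for a semilinear heat equation\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Takahashi and Yamamoto on initial
traces of nonnegative solutions of $u_t-\Delta u=u^p$ on a complete
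Riemannian manifold with positive injectivity radius and bounded sectional
curvature. One convex test function bounds the initial mass of a compact set
in terms of the volumes of its neighborhoods. For balls, this yields the
subcritical, critical and supercritical estimates together. For a Cantor set,
it yields their nonexistence theorem. We also reprove their existence
theorems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A nonlinear source limits how much mass a solution of a parabolic equation
can concentrate at the initial time. We consider this question for
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&u_t-\Delta u=u^p &&\mbox{ in }M\times(0,T),\\
&u(\,\cdot\,,0)=\mu &&\mbox{ in }M,
\end{aligned}
\right.
\end{equation}
where $p>1$, $(M,g)$ is a Riemannian manifold of dimension $N$ and $\mu$ is a
nonnegative Radon measure. The answer changes at the Fujita exponent
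$p_F:=1+2/N$.

For $M=\R^N$, necessary conditions on $\mu$ go back to Baras and Pierre
\cite{BP85}. Hisa and Ishige \cite{HI18} used the heat kernel to prove sharp
bounds on the mass of a ball of radius $\rho$. These are of order
$\rho^{N-2/(p-1)}$ for $p>p_F$ and $|\log\rho|^{-N/2}$ for $p=p_F$.
Ishige, Kawakami and Okabe \cite{IKO20} gave a proof by test functions which
also covers higher order equations. Takahashi \cite{Ta16} showed by a Cantor
set construction that the bounds do not imply solvability. For a
characterization of global solvability by capacities, see Diebou and Phuc
\cite{DP26}.

Takahashi and Yamamoto \cite{TY} extended the local theory to manifolds with
positive injectivity radius and bounded sectional curvature. Their principal
result, Theorem \ref{th:nec} below, states that every nonnegative solution
has an initial trace and that the trace obeys the Euclidean bounds. They
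obtain the trace from the minimality of the heat kernel, weak compactness and
a comparison of subsequences. The bounds come from two cutoff functions of
$t+d(x,z)^2$, one of them designed for $p=p_F$, followed by a covering
theorem. Ishige, Miyake and Sato \cite{IMS25} later adapted these cutoffs to
the porous medium equation, using one family with several parameters that are
chosen separately for critical and noncritical $p$.

The purpose of this paper is to give a simpler proof. We replace the cutoffs
by a \emph{convex} function of $t+d(x,E)^2$, where $E$ is a compact set.
By convexity, the second derivative of this function has a favorable sign
and can be discarded. What remains is a first order problem with an explicit
optimizer, and it gives
\begin{equation}\label{eq:intro}
\mu(E)\leq C\left(\int_0^{\rho_T^2}W(s)^{1-p}\,ds\right)^{-\frac1{p-1}}
\end{equation}
whenever $W$ is a smooth, positive and nondecreasing bound for
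$\Vol\{d(\,\cdot\,,E)^2<s\}$. Here $\rho_T$ is defined in \eqref{eq:rho}.
All three cases of Theorem \ref{th:nec} follow by taking a ball for $E$.
The trace exists because certain integrals of $u$ are monotone in time.
No heat kernel, compactness argument or covering theorem is needed.

We also reprove the other four theorems of \cite{TY}. The nonexistence
theorem is \eqref{eq:intro} for a Cantor set on which the integral diverges.
This replaces the fractional maximal operator, the closed graph theorem and
the estimates from \cite{Ta16} used in \cite[Section 5]{TY}. In the existence
theorems, Tonelli's theorem replaces the Besicovitch covering theorem, and
one supersolution serves for all $p\geq p_F$.

Several ingredients are borrowed. Testing with a power of a function and
applying Young's inequality is the method of \cite{BP85,MP01}, and the
variable $t+d^2$ is the one used in \cite{TY}. Optimizing over functions of
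the distance, and bounding a capacity by volumes of neighborhoods, are
classical in potential theory \cite{AH96,Ma11}. With $E$ a point and $s$
large, the integral in \eqref{eq:intro} appears in the criteria for global
nonexistence of Xu \cite{Xu18}, Gu, Hao, Huang and Sun \cite{GHHS26} and Qin
and Sun \cite{QS26}. The last of these needs no curvature assumption and is
proved by two tests and a summation over scales. Our existence proofs use the
supersolution method of \cite{We80,RS13,HI18} and, as in \cite{TY}, the
Harnack inequality of Li and Yau \cite{LY86}.

Section \ref{sec:main} contains the statements. Section \ref{sec:nec} proves
\eqref{eq:intro} and Theorem \ref{th:nec}. Sections \ref{sec:sharp} and
\ref{sec:nonex} treat existence and nonexistence, respectively.
Appendix \ref{sec:app} records the standard geometric facts that we use.

\section{Main results}\label{sec:main}

\subsection{Notation}
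Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension
$N\geq1$ without boundary, with $\inj(M)>0$ and $|\sec(M)|\leq\kappa<\infty$.
If $N=1$, we put $\kappa=0$. With the convention $1/0=\infty$, let
\begin{equation}\label{eq:rho}
\rho_\infty:=\min\left\{\frac{\inj(M)}4,\frac{\pi}{4\sqrt\kappa}\right\},
\qquad \rho_T:=\min\{\sqrt T,\rho_\infty\}.
\end{equation}
We write $d$ for the distance, $B(z,\rho)$ for an open ball and $dV_g$ for
the volume measure. The subscript in $C_0(M)$ and $C_0^\infty(M)$ indicates
compact support. All measures are nonnegative Radon measures, and
\[
\mu^*(\rho):=\sup_{z\in M}\mu(B(z,\rho)),\qquad
q:=\frac p{p-1},\qquad \gamma:=\frac{N(p-1)}2 .
\]
Thus $p=p_F$ corresponds to $\gamma=1$. Except in Section \ref{sec:nonex},
$C$ denotes positive constants depending only on $N$ and $p$.

\begin{definition}
A solution of \eqref{eq:main} in $M\times[0,T)$ is a nonnegative function
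$u\in C^{2,1}(M\times(0,T))$ such that
\begin{align}
&u_t-\Delta u=u^p\quad\mbox{ in }M\times(0,T),\label{eq:pde}\\
&\lim_{t\to0}\int_M\psi\,u(\,\cdot\,,t)\,dV_g=\int_M\psi\,d\mu
\quad\mbox{ for all }\psi\in C_0(M).\label{eq:ini}
\end{align}
\end{definition}

\subsection{Statements of main results}
The following theorems are due to Takahashi and Yamamoto and are numbered as
in \cite{TY}. The first is the main one.

\begin{theorem}\label{th:nec}
Let $p>1$ and $0<T<\infty$. Every nonnegative $u\in C^{2,1}(M\times(0,T))$
satisfying \eqref{eq:pde} satisfies \eqref{eq:ini} for exactly one measure
$\mu$. With $C=C(N,p)$, this measure obeys the following bounds.
\begin{itemize}
\item[(i)] If $p<p_F$, then $\mu^*(\rho_T)\leq C\rho_T^{N-\frac2{p-1}}$.
\item[(ii)] If $p=p_F$, then
$\mu^*(\rho)\leq C(\log(e+\rho_T/\rho))^{-\frac N2}$ for $0<\rho<\rho_T$.
\item[(iii)] If $p>p_F$, then $\mu^*(\rho)\leq C\rho^{N-\frac2{p-1}}$
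for $0<\rho<\rho_T$.
\end{itemize}
\end{theorem}

The next two theorems show that these bounds cannot be improved.

\begin{theorem}\label{th:sub}
Let $1<p<p_F$. There is $c=c(N,p)>0$ such that, if $0<T<\infty$,
$0<\tilde\rho\leq\rho_T$ and
$\mu^*(\tilde\rho)\leq c\tilde\rho^{N-2/(p-1)}$, then \eqref{eq:main} has a
solution in $M\times[0,\tilde\rho^2)$.
\end{theorem}

\begin{theorem}\label{th:cri}
Let $p\geq p_F$. There are $c_0>0$ and $C>1$, depending only on $N$ and $p$,
with the following property. For $0<T<\infty$ and $0<c<c_0$, there is an
absolutely continuous measure $\mu$ such that \eqref{eq:main} has a solution
in $M\times[0,\rho_T^2)$ and, for $0<\rho<\rho_T$,
\[
C^{-1}c\,\lambda(\rho)\leq\mu^*(\rho)\leq Cc\,\lambda(\rho),\qquad
\lambda(\rho):=\left\{
\begin{aligned}
&\rho^{N-\frac2{p-1}}&&\mbox{ if }p>p_F,\\
&(\log(e+\rho_T/\rho))^{-\frac N2}&&\mbox{ if }p=p_F.
\end{aligned}\right.
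\]
\end{theorem}

The last two theorems identify the logarithmic factor at which a bound on
$\mu^*$ becomes sufficient.

\begin{theorem}\label{th:nex}
Let $p\geq p_F$ and $c>0$. There is a measure $\mu$ with
\[
\mu^*(\rho)\leq c\rho^{N-\frac2{p-1}}(\log(e+1/\rho))^{-\frac1{p-1}}
\quad\mbox{ for all }\rho>0
\]
such that \eqref{eq:main} has no solution in $M\times[0,T)$ for any $T>0$.
\end{theorem}

\begin{theorem}\label{th:suf}
Let $p\geq p_F$. There is $c=c(N,p)>0$ such that, if $0<T<\infty$, $\eps>0$,
$0<\tilde\rho\leq\rho_T$ and
\begin{equation}\label{eq:suf}
\mu^*(\rho)\leq c\min\{1,\eps\}^{\frac1{p-1}}\rho^{N-\frac2{p-1}}
(\log(e+\tilde\rho/\rho))^{-\frac1{p-1}-\eps}
\quad\mbox{ for }0<\rho<\tilde\rho,
\end{equation}
then \eqref{eq:main} has a solution in $M\times[0,\tilde\rho^2)$.
\end{theorem}

\begin{remark}
In the 2022 preprint \cite{TY}, Theorem \ref{th:suf} is stated without the
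factor $\min\{1,\eps\}^{1/(p-1)}$. However, the constant produced by the proof
there depends on $\eps$, and Remark \ref{rem:eps} shows that the statement is
false with a constant independent of $\eps$.
\end{remark}

\section{Necessary conditions}\label{sec:nec}
Let $u$ be as in Theorem \ref{th:nec}. Young's inequality $xy\leq x^p+y^q$,
with $x=u\psi^{(q+1)/p}$ and $y=b\psi^{1/q}$, gives
\begin{equation}\label{eq:young}
u^p\psi^{q+1}-b\,u\,\psi^q\geq-b^q\psi\quad\mbox{ for }b,\psi\geq0.
\end{equation}
We use this twice, first to obtain the trace and then to estimate it.

\begin{lemma}\label{lem:trace}
There is a unique measure $\mu$ satisfying \eqref{eq:ini}.
\end{lemma}

\begin{proof}
Let $0\leq\psi\in C_0^\infty(M)$. Since $q>1$, the function $\psi^{q+1}$ is of
class $C^2$ and $\Delta\psi^{q+1}\geq-(q+1)|\Delta\psi|\psi^q$.
By \eqref{eq:pde} and \eqref{eq:young},
\[
\frac d{dt}\int_Mu\psi^{q+1}dV_g
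=\int_M\left(u^p\psi^{q+1}+u\Delta\psi^{q+1}\right)dV_g
\geq-\int_M((q+1)|\Delta\psi|)^q\psi\,dV_g=:-A.
\]
So $\int_Mu\psi^{q+1}dV_g+At$ is nonnegative and nondecreasing, and it has a
finite limit as $t\to0$. In particular, the integral of $u(\,\cdot\,,t)$ over
each compact set stays bounded as $t\to0$. Every nonnegative function in
$C_0(M)$ is a uniform limit of such functions $\psi^{q+1}$ supported in a
fixed compact set. Hence the limit in \eqref{eq:ini} exists for every element
of $C_0(M)$. It is a positive linear functional, and the Riesz representation
theorem gives a unique $\mu$.
\end{proof}

\begin{proposition}\label{pr:key}
Let $E\subset M$ be nonempty and compact, and put $w:=d(\,\cdot\,,E)^2$.
Let $W\in C^1([0,\rho_T^2])$ be positive and nondecreasing, with
$\Vol\{w<s\}\leq W(s)$ for $0<s<\rho_T^2$. Then
\[
\mu(E)\leq C\left(\int_0^{\rho_T^2}W(s)^{1-p}\,ds\right)^{-\frac1{p-1}}.
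\]
\end{proposition}

\begin{proof}
Fix $0<S<\rho_T^2$ and set
\[
f(s):=\int_{\min\{s,S\}}^SW(\sigma)^{1-p}\,d\sigma,\qquad
F:=f^{q+1},\qquad \phi(x,t):=F(t+w(x)).
\]
The function $f$ is nonincreasing, and it is convex because $W$ is
nondecreasing. Since $q>1$, it follows that $F\in C^2([0,\infty))$,
$F'\leq0$, $F''\geq0$ and $F=0$ on $[S,\infty)$. Below, $f$, $F$, $W$ and
their derivatives are evaluated at $t+w(x)$ inside integrals over $M$.

For $0<t\leq S$, the function $\psi:=-uF'$ is nonnegative and Lipschitz in
$x$, and it is supported in the compact set $\{w\leq S\}$. By the Laplacian
comparison $\Delta w\leq4N$, in the weak form \eqref{eq:weak},
\[
\int_M\phi\,\Delta u\,dV_g=-\int_MF'\langle\nabla w,\nabla u\rangle\,dV_g
=\int_M\left(\langle\nabla w,\nabla\psi\rangle+uF''|\nabla w|^2\right)dV_g
\geq-4N\int_Mu|F'|\,dV_g.
\]
Moreover, $\phi_t=-|F'|$ and $|F'|=(q+1)W^{1-p}f^q$ where $t+w<S$.
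Therefore \eqref{eq:pde} and \eqref{eq:young}, with $b=(4N+1)(q+1)W^{1-p}$,
give
\[
\frac d{dt}\int_Mu\phi\,dV_g
\geq\int_M\left(u^pF-(4N+1)u|F'|\right)dV_g
\geq-Cf(0)\int_{\{t+w<S\}}W^{-p}\,dV_g.
\]
We integrate over $\tau<t<S$, use $\phi(\,\cdot\,,S)=0$ and substitute
$s=t+w(x)$. This yields
\[
\int_Mu(\,\cdot\,,\tau)\phi(\,\cdot\,,\tau)\,dV_g
\leq Cf(0)\int_0^SW(s)^{-p}\Vol\{w<s\}\,ds\leq Cf(0)^2.
\]
As $\tau\to0$, $\phi(\,\cdot\,,\tau)$ tends to $F(w)$ uniformly, with supports
in $\{w\leq S\}$. By \eqref{eq:ini}, the left-hand side tends to
$\int_MF(w)\,d\mu\geq f(0)^{q+1}\mu(E)$. Hence
$\mu(E)\leq Cf(0)^{-1/(p-1)}$, and we let $S\to\rho_T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Lemma \ref{lem:trace} gives $\mu$. Let $z\in M$, $0<\rho\leq\rho_T$ and
$E:=\overline{B(z,\rho)}$. Since $\{w<s\}\subset B(z,\rho+\sqrt s)$, the
volume bound \eqref{eq:vol} allows us to take $W(s)=C(\rho^2+s)^{N/2}$. Thus
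\[
\mu^*(\rho)\leq
C\left(\int_0^{\rho_T^2}(\rho^2+s)^{-\gamma}\,ds\right)^{-\frac1{p-1}}.
\]
The part of the integral over $(0,\rho^2)$ is at least
$2^{-\gamma}\rho^{2-2\gamma}$, which proves (i) and (iii). If $p=p_F$, the
integral equals $\log(1+\rho_T^2/\rho^2)\geq\frac12\log(e+\rho_T/\rho)$, which
proves (ii).
\end{proof}

\section{Sharpness of necessary conditions}\label{sec:sharp}
Let $K$ be the heat kernel of $M$, and write
$P_t\mu(x):=\int_MK(x,y,t)\,d\mu(y)$. We identify a function $f$ with the
measure $f\,dV_g$.

\subsection{Estimates of the linear part}

\begin{lemma}\label{lem:lin}
For $0<t<\rho_\infty^2$, we have $P_t\mu\leq Ct^{-N/2}\mu^*(\sqrt t)$ in $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:LY}, $K(x,y,t)\leq CK(x,z,2t)$ for $z\in B(y,\sqrt t)$.
Average over these $z$, use \eqref{eq:vol} and integrate in $y$ with respect
to $\mu$. Tonelli's theorem gives
\[
P_t\mu(x)\leq Ct^{-\frac N2}\int_MK(x,z,2t)\,\mu(B(z,\sqrt t))\,dV_g(z)
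\leq Ct^{-\frac N2}\mu^*(\sqrt t).\qedhere
\]
\end{proof}

All our supersolutions are combinations of two linear solutions.

\begin{lemma}\label{lem:super}
Let $0<R\leq\rho_\infty$ be finite, and let $\mu^*$ and $\nu^*$ be finite on
$(0,R)$. Let $0\leq b\in L^1(0,R^2)$ and $a(t):=\int_0^tb(s)\,ds$. If
\begin{equation}\label{eq:super}
(P_t\mu+a(t)P_t\nu)^p\leq b(t)P_t\nu\quad\mbox{ in }M\times(0,R^2),
\end{equation}
then \eqref{eq:main} has a solution in $M\times[0,R^2)$.
\end{lemma}

\begin{proof}
Put $\overline u:=P_t\mu+a(t)P_t\nu$ and
$\Psi[v](t):=P_t\mu+\int_0^tP_{t-s}(v(s)^p)\,ds$. By \eqref{eq:super} and the
semigroup property, $\Psi[\overline u]\leq\overline u$. So the iterates
$\Psi^k[0]$ increase to a function $u=\Psi[u]$ with
$P_t\mu\leq u\leq\overline u$. By Lemma \ref{lem:lin}, $u$ is bounded on
$M\times I$ for each compact $I\subset(0,R^2)$. Since
$u(t)=P_{t-\tau}u(\tau)+\int_\tau^tP_{t-s}(u(s)^p)\,ds$ for $0<\tau<t$, it is a
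continuous distributional solution of \eqref{eq:pde}. Interior parabolic
regularity gives $u\in C^{2,1}$.

To check \eqref{eq:ini}, fix $z\in M$ and $t_0:=R^2/4$. Each nonnegative
$\chi\in C_0(M)$ is bounded by a multiple of $K(z,\,\cdot\,,t_0)$. Hence
$\int_M\chi P_t(\mu+\nu)\,dV_g$ is bounded by a multiple of
$P_{t+t_0}(\mu+\nu)(z)$, and Lemma \ref{lem:lin} shows that
\begin{equation}\label{eq:loc}
\sup_{0<t<t_0}\int_M\chi P_t(\mu+\nu)\,dV_g<\infty.
\end{equation}
As $a(t)\to0$, this implies $u(t)-P_t\mu\to0$ in $L^1_{\rm loc}(M)$ as $t\to0$.
For $\psi\in C_0^\infty(M)$, \eqref{eq:loc} with $\chi=|\Delta\psi|$ gives
\[
\int_M\psi P_t\mu\,dV_g-\int_M\psi\,d\mu=\int_M(P_t\psi-\psi)\,d\mu
=\int_0^t\int_M(\Delta\psi)P_s\mu\,dV_g\,ds=O(t).
\]
By \eqref{eq:loc} and uniform approximation, \eqref{eq:ini} follows for all
$\psi\in C_0(M)$.
\end{proof}

\begin{lemma}\label{lem:dini}
There is $\delta=\delta(N,p)>0$ such that \eqref{eq:main} has a solution in
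$M\times[0,R^2)$ whenever $0<R\leq\rho_\infty$ is finite and
\[
D(\mu,R):=\int_0^{R^2}\left(t^{-\frac N2}\mu^*(\sqrt t)\right)^{p-1}dt\leq\delta.
\]
\end{lemma}

\begin{proof}
Take $\nu=\mu$ and $b(t)=2^p(Ct^{-N/2}\mu^*(\sqrt t))^{p-1}$, with $C$ from
Lemma \ref{lem:lin}. If $\delta$ is small, then $a\leq1$. The left-hand side
of \eqref{eq:super} is then at most $2^p(P_t\mu)^p\leq b(t)P_t\mu$, so
Lemma \ref{lem:super} applies.
\end{proof}

\subsection{The case $p<p_F$}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Since $\gamma<1$ and $\mu^*$ is nondecreasing,
\[
D(\mu,\tilde\rho)\leq c^{p-1}\tilde\rho^{2\gamma-2}
\int_0^{\tilde\rho^2}t^{-\gamma}\,dt=\frac{c^{p-1}}{1-\gamma}.
\]
For small $c$, Lemma \ref{lem:dini} applies.
\end{proof}

\subsection{The case $p\geq p_F$}
Put $R:=\rho_T$. Guided by Proposition \ref{pr:key}, we define
\[
m(r):=\left(\int_r^{eR}s^{1-2\gamma}\,ds\right)^{-\frac1{p-1}}
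\quad\mbox{ for }0<r\leq R.
\]
Since $\gamma\geq1$, we have $m(0+)=0$. The inequality $e^x\geq1+x$ gives
$\int_1^es^{1-2\gamma}ds\geq1/(2\gamma-1)$, and so
$m^{1-p}\geq r^{2-2\gamma}/(2\gamma-1)$. Consequently,
\begin{equation}\label{eq:m}
m'=\frac{r^{1-2\gamma}m^p}{p-1},\qquad
0<\frac{rm'}m\leq N-\frac1{p-1}.
\end{equation}
With $\beta:=1/(2N)$, it follows that
\begin{equation}\label{eq:mono}
r^{-N}m(r)^\theta\mbox{ is nonincreasing for }0\leq\theta\leq1+\frac\beta{p-1}.
\end{equation}
If $p>p_F$, we also have $m^{1-p}\leq r^{2-2\gamma}/(2\gamma-2)$. If $p=p_F$,
then $m=(\log(eR/r))^{-N/2}$. In both cases
$C^{-1}\lambda\leq m\leq C\lambda$, with $\lambda$ as in Theorem \ref{th:cri}.

\begin{proof}[Proof of Theorem \ref{th:cri}]
Fix $z_0\in M$ and write $r=d(z_0,\,\cdot\,)$. Let $f:=r^{1-N}m'(r)$ and
$\tilde f:=m(r)^{-\beta}f$ where $0<r<R$, and let both vanish elsewhere.
By \eqref{eq:m}, $f\leq Nr^{-N}m(r)$.

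Let $z\in M$, $0<\rho<R$ and $\sigma\in\{0,\beta\}$. We split $B(z,\rho)$ into
the parts where $r<\rho$ and $r\geq\rho$. By \eqref{eq:vol} and
\eqref{eq:mono},
\begin{equation}\label{eq:ball}
\int_{B(z,\rho)\cap\{r<R\}}m(r)^{-\sigma}f\,dV_g
\leq C\int_0^\rho m^{-\sigma}m'\,dr+Cm(\rho)^{1-\sigma}
\leq Cm(\rho)^{1-\sigma}.
\end{equation}
Also $\int_{B(z_0,\rho)}f\,dV_g\geq C^{-1}m(\rho)$ by \eqref{eq:vol}.
Thus $\mu:=cf$ satisfies the required two-sided bound.

For $0<t<R^2$, put $\rho:=\sqrt t$, $a(t):=m(\rho)^\beta$ and
$H:=\rho^{-N}m(\rho)$. From \eqref{eq:m}, \eqref{eq:ball} and
Lemma \ref{lem:lin},
\[
a'=\frac\beta{2(p-1)}aH^{p-1},\qquad aP_t\tilde f\leq CH.
\]
Let $h$ equal $f$ where $r\geq\rho$ and zero elsewhere. Since $m$ is
increasing, $f\leq a\tilde f+h$. Where $\rho\leq r<R$, \eqref{eq:mono} gives
\[
h^p=m(r)^\beta f^{p-1}\tilde f
\leq\left(Nr^{-N}m(r)^{1+\frac\beta{p-1}}\right)^{p-1}\tilde f
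\leq CaH^{p-1}\tilde f.
\]
By Jensen's inequality, $(P_th)^p\leq P_t(h^p)$. Therefore
\[
(P_tf+aP_t\tilde f)^p\leq C(aP_t\tilde f)^p+CP_t(h^p)
\leq CaH^{p-1}P_t\tilde f\leq C_1a'P_t\tilde f,
\]
where $C_1=C_1(N,p)$. If $C_1c^{p-1}\leq1$, then \eqref{eq:super} holds for
$\mu=cf$, $\nu=c\tilde f$ and $b=a'$. Lemma \ref{lem:super} completes the
proof.
\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{th:suf}]
Substitute $t=\tilde\rho^2e^{-2y}$ and use $\log(e+e^y)\geq\max\{1,y\}$.
Then \eqref{eq:suf} gives
\[
D(\mu,\tilde\rho)\leq2c^{p-1}\min\{1,\eps\}
\int_0^\infty\max\{1,y\}^{-1-(p-1)\eps}\,dy\leq2qc^{p-1}.
\]
For small $c$, Lemma \ref{lem:dini} applies.
\end{proof}

\section{Nonexistence of solutions}\label{sec:nonex}
In this section $p\geq p_F$, constants may also depend on $M$, and
\[
\omega(\rho):=\rho^{N-\frac2{p-1}}(\log(e+1/\rho))^{-\frac1{p-1}}.
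\]
Both $\omega(\rho)$ and $\rho^N/\omega(\rho)$ are increasing. Cantor sets were
used for this purpose in \cite{KT17,Ta16,TY}. Ours is a standard set defined
by restrictions on binary digits, as in \cite[Chapter 1]{BiP17}.

\subsection{A Cantor type set}

\begin{lemma}\label{lem:cantor}
There are a compact set $E\subset M$, a probability measure $\nu$ on $E$ and
a number $0<\rho_0\leq\min\{1,\rho_\infty\}$ such that
$\nu^*(\rho)\leq C\omega(\rho)$ for all $\rho>0$ and
\[
\Vol\{d(\,\cdot\,,E)^2<s\}\leq W_0(s):=C\left(s\log(e+1/s)\right)^{\frac1{p-1}}
\quad\mbox{ for }0<s\leq\rho_0^2.
\]
\end{lemma}

\begin{proof}
For $k\geq0$, let
\[
n_k:=\left\lfloor\left(1-\frac1\gamma\right)k
+\frac{\log_2(k+1)}{2\gamma}\right\rfloor .
\]
Then $n_0=0$, and $n_k-n_{k-1}\in\{0,1\}$ because $\gamma\geq1$. Moreover,
$2^{-Nn_k}$ is comparable to $\omega(\rho)$ for $2^{-k-1}<\rho\leq2^{-k}$.
Let $J:=\{j\geq1;\,n_j>n_{j-1}\}$ and consider
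\[
X:=\sum_{j\in J}2^{-j}\xi_j\in[0,1]^N,
\]
where the $\xi_j$ are independent and uniformly distributed on $\{0,1\}^N$.
The partial sum over $j\leq k$ is uniformly distributed on a set
$A_k\subset2^{-k}\Z^N$ with $2^{Nn_k}$ points, and the remainder lies in
$[0,2^{-k}]^N$.

Take a bi-Lipschitz embedding $\Phi:[0,1]^N\to M$ from a coordinate chart.
Let $E$ be the set of all values of $\Phi(X)$, which is compact, and let
$\nu$ be the distribution of $\Phi(X)$. Suppose $2^{-k-1}<\rho\leq2^{-k}$.
The set $\Phi^{-1}(B(z,\rho))$ has diameter at most $C2^{-k}$, so it meets at
most $C$ closed dyadic cubes of side $2^{-k}$. Hence
$\nu^*(\rho)\leq C2^{-Nn_k}\leq C\omega(\rho)$. For $\rho>1$, we simply use
$\nu^*(\rho)\leq1\leq C\omega(\rho)$.

Finally, $\{d(\,\cdot\,,E)<\rho\}$ lies in the union of the $2^{Nn_k}$ balls
of radius $C\rho$ centered at the points of $\Phi(A_k)$. For small $\rho$,
\eqref{eq:vol} bounds its volume by $C\rho^N/\omega(\rho)\leq W_0(\rho^2)$.
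\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem \ref{th:nex}]
By Lemma \ref{lem:cantor}, $\mu:=c'\nu$ satisfies the growth condition for
small $c'>0$. Suppose that \eqref{eq:main} has a solution in $M\times[0,T)$.
We may assume $T\leq\rho_0^2$, so that $\rho_T^2=T$. The function $W_0$ is
smooth and increasing on $(0,\infty)$. Proposition \ref{pr:key} with
$W(s)=W_0(s+\delta)$, where $\delta>0$, gives
\[
c'=\mu(E)\leq
C\left(\int_\delta^{T+\delta}\frac{ds}{s\log(e+1/s)}\right)^{-\frac1{p-1}}.
\]
The right-hand side tends to $0$ as $\delta\to0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:eps}
Let $\nu_k$ be the image under $\Phi$ of normalized Lebesgue measure on
$A_k+[0,2^{-k}]^N$, and let $E_k$ be its support. Then $\nu_k$ has bounded
density, and $\nu_k^*\leq C\omega$ uniformly in $k$. Indeed, the proof of
Lemma \ref{lem:cantor} applies for $\rho\geq2^{-k}$, while for smaller $\rho$
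we have $\nu_k^*(\rho)\leq C\omega(2^{-k})(2^k\rho)^N\leq C\omega(\rho)$.
Since $E_k$ lies within distance $C2^{-k}$ of $E$, Proposition \ref{pr:key}
applies to $E_k$ with $W(s)=W_0(2s+C4^{-k})$ when $T\leq\rho_0^2/4$ and $k$ is
large. Thus every $\mu$ for which \eqref{eq:main} is solvable in
$M\times[0,T)$ satisfies
\begin{equation}\label{eq:eta}
\mu(E_k)\leq\eta_k(T),
\end{equation}
where $\eta_k(T)$ is independent of $\mu$ and tends to $0$ as $k\to\infty$.
This has two consequences.

First, the measure in Theorem \ref{th:nex} can be taken absolutely
continuous, as it is in \cite{TY}. Choose $k_j$ so large that
\eqref{eq:eta} holds for $k=k_j$ and $T=\rho_0^2/(4j)$ with
$\eta_k(T)\leq4^{-j}$, and take a small multiple of $\sum_j2^{-j}\nu_{k_j}$.

Second, the constant in \eqref{eq:suf} must depend on $\eps$. Fix
$T=\rho_0^2/4$ and $\tilde\rho=\rho_T$. As $\nu_k$ has bounded density, for
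each $k$ there is $\eps_k>0$ with
\[
\nu_k^*(\rho)\leq2C\rho^{N-\frac2{p-1}}
(\log(e+\tilde\rho/\rho))^{-\frac1{p-1}-\eps_k}
\quad\mbox{ for }0<\rho<\tilde\rho,
\]
where $C$ is independent of $k$. If one constant $c$ sufficed for all $\eps$,
then \eqref{eq:main} would be solvable in $M\times[0,T)$ for every
$\mu=c\nu_k/(2C)$. This contradicts \eqref{eq:eta}.
\end{remark}

\appendix
\section{Comparison theorems}\label{sec:app}

\subsection{Volume comparison}
Let $r=d(z,\,\cdot\,)$, and write $dV_g=\Theta\,r^{N-1}dr\,d\vartheta$ in
geodesic polar coordinates at $z$. For $r<2\rho_\infty$, the comparison
theorems of G\"unther and Bishop \cite[Chapter 11]{Lee18} place $\Theta$
between the $(N-1)$-th powers of $\sin(\sqrt\kappa r)/(\sqrt\kappa r)$ and
$\sinh(\sqrt\kappa r)/(\sqrt\kappa r)$. These quotients are read as $1$ if
$\kappa=0$. Since $\sqrt\kappa r\leq\pi/2$,
\begin{equation}\label{eq:vol}
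2^{1-N}\leq\Theta\leq2^{N-1},\qquad
C^{-1}\rho^N\leq\Vol(B(z,\rho))\leq C\rho^N
\quad\mbox{ for }0<\rho\leq2\rho_\infty.
\end{equation}

\subsection{Laplacian comparison}
For $0<r<2\rho_\infty$, we have
$r\Delta r\leq(N-1)\sqrt\kappa r\coth(\sqrt\kappa r)\leq2(N-1)$; see
\cite[Chapter 11]{Lee18}. So $r^2$ is smooth on $B(z,2\rho_\infty)$ and
satisfies $\Delta r^2\leq4N$ there. The same bound holds weakly for
$w=d(\,\cdot\,,E)^2$ when $E$ is compact. That is,
\begin{equation}\label{eq:weak}
\int_M\langle\nabla w,\nabla\psi\rangle\,dV_g\geq-4N\int_M\psi\,dV_g
\end{equation}
for every Lipschitz function $\psi\geq0$ with compact support in
$\{w<\rho_\infty^2\}$.

Theorem \ref{th:nec} needs this only for $E=\overline{B(z,\rho)}$ with
$\rho\leq\rho_\infty$. In that case $w=\max\{r-\rho,0\}^2$ is of class
$C^{1,1}$ on $B(z,2\rho_\infty)$, and $\Delta w=2+2(r-\rho)\Delta r\leq4N$
where $r>\rho$. For general $E$, each point of $\{w<\rho_\infty^2\}$ has a
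small neighborhood $U$ on which $w$ is the infimum of functions
$d(z,\,\cdot\,)^2$ with $z\in E$ and $U\subset B(z,2\rho_\infty)$.
Solve $\Delta v=4N$ in $U$. Then $w-v$ is a continuous infimum of
superharmonic functions, so it is superharmonic. Hence $\Delta w\leq4N$ in
the sense of distributions. As $w$ is locally Lipschitz, \eqref{eq:weak}
follows by approximating $\psi$ by smooth functions.

\subsection{Estimates of the heat kernel}
The heat kernel is smooth, positive and symmetric, has the semigroup property
and satisfies $\int_MK(x,y,t)\,dV_g(y)\leq1$. For $\psi\in C_0^\infty(M)$, we
have $P_t\psi-\psi=\int_0^tP_s\Delta\psi\,ds$. See
\cite[Chapters 7 and 8]{Gr09}. Since $\Ric\geq-(N-1)\kappa$, the Harnack
inequality of Li and Yau \cite[Theorem 2.2]{LY86}, with their parameter
$\alpha=2$, gives
\begin{equation}\label{eq:LY}
K(x,y,t)\leq2^N\exp\left(C(N)\kappa t+\frac{d(y,z)^2}{2t}\right)K(x,z,2t)
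\end{equation}
for all $x,y,z\in M$ and $t>0$. Note that $\kappa t\leq\pi^2/16$ for
$t<\rho_\infty^2$.

\begin{thebibliography}{00}

\bibitem{AH96}
D. R. Adams, L. I. Hedberg,
Function spaces and potential theory.
Springer, Berlin, 1996.

\bibitem{BP85}
P. Baras, M. Pierre,
Crit\`ere d'existence de solutions positives pour des \'equations
semi-lin\'eaires non monotones.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BiP17}
C. J. Bishop, Y. Peres,
Fractals in probability and analysis.
Cambridge University Press, Cambridge, 2017.

\bibitem{DP26}
G. Y. Diebou, N. C. Phuc,
Optimal global well-posedness for semilinear heat equations,
preprint (arXiv:2610.27365).

\bibitem{Gr09}
A. Grigor'yan,
Heat kernel and analysis on manifolds.
American Mathematical Society, Providence, RI, 2009.

\bibitem{GHHS26}
Q. Gu, L. Hao, X. Huang, Y. Sun,
Flow decomposition and sharp integral Fujita criteria on weighted graphs,
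preprint (arXiv:2608.06715).

\bibitem{HI18}
K. Hisa, K. Ishige,
Existence of solutions for a fractional semilinear parabolic equation with
singular initial data.
Nonlinear Anal. 175 (2018), 108--132.

\bibitem{IKO20}
K. Ishige, T. Kawakami, S. Okabe,
Existence of solutions for a higher-order semilinear parabolic equation with
singular initial data.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 1185--1209.

\bibitem{IMS25}
K. Ishige, N. Miyake, R. Sato,
Initial traces and solvability of porous medium equation with power
nonlinearity, preprint (arXiv:2507.11826).

\bibitem{KT17}
T. Kan, J. Takahashi,
Time-dependent singularities in semilinear parabolic equations: existence of
solutions.
J. Differential Equations 263 (2017), 6384--6426.

\bibitem{Lee18}
J. M. Lee,
Introduction to Riemannian manifolds. Second edition.
Springer, Cham, 2018.

\bibitem{LY86}
P. Li, S.-T. Yau,
On the parabolic kernel of the Schr\"odinger operator.
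Acta Math. 156 (1986), 153--201.

\bibitem{Ma11}
V. Maz'ya,
Sobolev spaces with applications to elliptic partial differential equations.
Second edition. Springer, Heidelberg, 2011.

\bibitem{MP01}
E. Mitidieri, S. I. Pohozaev,
A priori estimates and the absence of solutions of nonlinear partial
differential equations and inequalities.
Proc. Steklov Inst. Math. 234 (2001), 1--362.

\bibitem{QS26}
Y. Qin, Y. Sun,
Integral volume criteria for semilinear and quasilinear Liouville theorems on
complete manifolds, preprint (arXiv:2610.22803).

\bibitem{RS13}
J. C. Robinson, M. Sier\.{z}\c{e}ga,
Supersolutions for a class of semilinear heat equations.
Rev. Mat. Complut. 26 (2013), 341--360.

\bibitem{Ta16}
J. Takahashi,
Solvability of a semilinear parabolic equation with measures as initial data.
Geometric properties for parabolic and elliptic PDE's, 257--276,
Springer Proc. Math. Stat., 176, Springer, Cham, 2016.

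\bibitem{TY}
J. Takahashi, H. Yamamoto,
Solvability of a semilinear heat equation on Riemannian manifolds,
arXiv:2207.03731 (2022).

\bibitem{We80}
F. B. Weissler,
Local existence and nonexistence for semilinear parabolic equations in $L^p$.
Indiana Univ. Math. J. 29 (1980), 79--102.

\bibitem{Xu18}
F. Xu,
On existence and nonexistence of nonnegative solutions to semilinear
differential equation on Riemannian manifolds, preprint (arXiv:1811.12731).

\end{thebibliography}
\end{document}
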